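\documentclass[pre,aps,amsfonts,amsmath,amssymb,onecolumn]{revtex4}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cJ}{{\mathcal J}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Exact equivalence between fractional exclusion statistics and interacting particle systems beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a stable system of interacting bosons or fermions with finite pressure, in any number of dimensions, has exactly the thermodynamics of an ideal gas with fractional exclusion statistics (FES). No mean-field, semiclassical or integrability assumption is made. The gas has countably many species, and its energies and FES parameters are constants. The same constants give the exact pressure at all temperatures and chemical potentials, phase transitions included. At every regular point of the phase diagram the gas has a unique equilibrium state, in which all species are partially filled and the FES population equations hold. The parameters of this gas are unbounded. For the dilute phase we give a necessary and sufficient condition for an exact description which keeps the free-particle spectrum and has bounded parameters at each energy. Classical hard spheres satisfy it in every dimension, whereas the one-dimensional Thomas-Fermi gas does not.
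\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Forces and quantum statistics both restrict the ways in which particles can be arranged, and one may ask how far the first can be traded for the second. Haldane's fractional exclusion statistics (FES) \cite{Haldane} makes this question precise. In an ideal FES gas \cite{Wu,Isakov} the energy and the numbers of available states are linear in the particle numbers, with constant coefficients.

Exact realizations of such gases have come from solvable models. They include the Calogero-Sutherland model \cite{MS}, other Bethe ansatz systems \cite{BW}, anyons in the lowest Landau level \cite{VO,IMO}, special lattice models \cite{HKKW} and Ising chains \cite{Liu}. For strongly correlated gases without an exact solution, FES has been used as an approximation, for instance for the unitary Fermi gas \cite{BMS} and for the critical two-dimensional Bose gas \cite{Zhang}. The deviations found in Ref.~\cite{Zhang} were attributed there to the neglect of mutual statistics. A description with a single FES parameter has also been applied in a recent experiment on one-dimensional bosons \cite{Wei}.

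For general interactions the known results concern mean-field energy functionals. The two-dimensional gas with contact forces was treated in Refs.~\cite{Bhaduri,Hansson} and Landau's functional in Refs.~\cite{Anghel08,Anghel12}. The work closest to ours is that of Anghel, Nemnes and Gulminelli \cite{ANG}, who showed that the Thomas-Fermi (TF) theory of a Bose or Fermi gas, in any dimension and any external potential, may be written in FES form. Their result has two restrictions. It omits correlations. Also, its FES parameters contain the density of states evaluated at a kinetic energy which depends on the populations, so in general they change with the state of the gas. Beyond the TF level, Ref.~\cite{ANG} voiced the expectation that interaction and statistics are in general not interchangeable in more than one dimension.

In this paper we remove both restrictions. Theorem~\ref{thm1} gives one ideal FES gas, with constant parameters, whose pressure equals the exact many-body pressure on the whole phase diagram. Theorem~\ref{thm2} determines when, in the dilute phase, the gas can be built on the free-particle spectrum with bounded parameters acting between species of equal energy.

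We use three known devices. Species which host other species, through negative FES parameters, come from the work of Liu, Lu, M\"uller and Karbach \cite{Liu}. Our hosts compete for space as in the excluded-volume model of Ref.~\cite{Rischke}. The approximation of convex functions by logarithms of sums of exponentials is taken from Ref.~\cite{CGP}. The main new step is Lemma~\ref{series}, which passes from approximation to an identity while keeping every species populated.

The paper is organized in the following way. In Section~\ref{model} we define the interacting system and isolate the two properties of its pressure that we need. In Section~\ref{FES} we construct the FES gas and prove the equivalence. Section~\ref{dilute} treats bounded parameters, Section~\ref{examples} contains analytical examples, and Section~\ref{concl} the conclusions.

\section{The model in the grandcanonical ensemble} \label{model}

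Consider bosons or fermions in a $d$-dimensional region $\Lambda$, in the continuum or on a lattice, with a number-conserving Hamiltonian $\hat H$ which vanishes on the vacuum. It may contain a fixed external potential. We assume stability, $\hat H\ge-{\rm const}\times\hat N$, and shift the chemical potential so that $\hat H\ge0$.

We sort the particles into $r\ge1$ kinds, with number operators $\hat N_a$. The kinds may be internal states or cells of space. In the second case an additional potential, equal to $V_a$ in cell $a$, enters through $\nu_a=\beta(\mu-V_a)$. We write $x=(\beta,\nu)\in X=(0,\infty)\times\mathbb R^r$ and
\begin{equation}
 P(x)=\frac1{|\Lambda|}\ln{\rm Tr}\exp\Big(-\beta\hat H+\sum_a\nu_a\hat N_a\Big). \label{P}
\end{equation}
For short we call $P$ the pressure. It may refer to a finite system or to the thermodynamic limit, when this exists \cite{Ruelle}. We assume that $P$ is finite on $X$. For bosons this requires some repulsion, such as a superstable interaction.

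We call a \emph{plane} any function
\begin{equation}
 A(x)=S-\beta E+\nu\cdot\cN,\qquad S,\,E,\,\cN_a\ge0,
\end{equation}
and we set $h(t)=\ln(1+e^t)$ and $t_+=\max(t,0)$. Only two properties of $P$ will be used:
\begin{enumerate}
\item[(A)] $P$ is finite on $X$ and is a supremum of planes.
\item[(B)] $P(x)\ge c\sum_a h(\nu_a-\beta\epsilon_*)$ for some constants $c>0$ and $\epsilon_*\ge0$.
\end{enumerate}

In a finite volume, (A) is the Gibbs variational principle. A supremum of planes is convex, nonincreasing in $\beta$ and nondecreasing in each $\nu_a$, and it satisfies $P(\lambda x)\le\lambda P(x)$ for $\lambda\ge1$. Conversely, for a finite convex function the last three properties give, in turn, $E\ge0$, $\cN_a\ge0$ and $S\ge0$ for every supporting affine function. Thus (A) is equivalent to these four properties and survives the thermodynamic limit.

To obtain (B), choose $m$ wave packets of kind $a$ with disjoint supports, such that any state with $n$ of them singly occupied has mean energy at most $n\epsilon_*$. The Peierls inequality bounds the trace in Eq.~(\ref{P}) from below by $(1+e^{\nu_a-\beta\epsilon_*})^m$, and we average the logarithm over $a$. For a finite system $m=1$ suffices. In the thermodynamic limit we need $m\propto|\Lambda|$. Packets on a widely spaced lattice provide this if each kind has access to a fixed fraction of the volume in which the external potential is bounded, and if the pair potential decays at large distance with a power greater than $d$. Hard cores are allowed.

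We call $x$ \emph{regular} if $P$ is $C^2$ with positive definite Hessian near $x$, and we denote the open set of regular points by $U$. These are the one-phase states with finite, nondegenerate susceptibilities. We assume nothing about $P$ outside $U$ beyond (A) and (B). On $U$ the entropy, energy and particle densities are
\begin{equation}
 S=P-x\cdot\nabla P,\qquad E=-\partial_\beta P,\qquad \cN_a=\partial_{\nu_a}P. \label{SEN}
\end{equation}

\section{The FES formalism} \label{FES}

We use the fermionic picture and the large-number form of the state counting, as in Ref.~\cite{ANG}. An \emph{ideal FES gas} is a countable set of species $I$, each with a kind $a(I)$, an energy $\epsilon_I\ge0$ and a bare number of states $G_I\ge0$, together with a real matrix $\alpha_{IJ}$. All these are constants. Every quasiparticle counts as one particle. If the species contain $N_I$ particles, their numbers of states are
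\begin{equation}
 T_I=G_I-\sum_J\alpha_{IJ}N_J .
\end{equation}
A \emph{configuration} is a choice of $\{N_I\}$ for which these sums converge absolutely, $0\le N_I\le T_I$, and $\sum_I(1+\epsilon_I)N_I<\infty$. The weight $\prod_I\binom{T_I}{N_I}$ gives the entropy $\sum_Is(N_I,T_I)$, where
\[
 s(N,T)=T\ln T-N\ln N-(T-N)\ln(T-N).
\]
With $y_I=\nu_{a(I)}-\beta\epsilon_I$, the pressure of the gas is
\begin{equation}
 P_{\rm FES}(x)=\sup_{\{N_I\}}\sum_I\big[s(N_I,T_I)+y_IN_I\big]. \label{PFES}
\end{equation}
A maximizing configuration is an equilibrium state. The stationarity conditions for the populations $n_I=N_I/T_I$ are Wu's equations \cite{Wu,ANG},
\begin{equation}
 \ln\frac{1-n_J}{n_J}+\sum_I\alpha_{IJ}\ln(1-n_I)+y_J=0 . \label{Wu}
\end{equation}
We shall often use the elementary inequality
\begin{equation}
 s(N,T)+tN\le T\,h(t),\qquad\text{with equality if and only if } N=T\,h'(t). \label{Young}
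\end{equation}

\begin{theorem} \label{thm1}
Let $P$ satisfy (A) and (B). There is an ideal FES gas, independent of $x$, with the following properties.

(i) $P_{\rm FES}(x)=P(x)$ for every $x\in X$.

(ii) For every $x\in U$ the gas has exactly one equilibrium state. In this state $0<N_I<T_I$ for all $I$, Eqs.~(\ref{Wu}) hold with absolutely convergent sums, and $P=-\sum_IG_I\ln(1-n_I)$. Moreover, $\sum_Is(N_I,T_I)$, $\sum_I\epsilon_IN_I$ and $\sum_{a(I)=a}N_I$ equal the exact values (\ref{SEN}).
\end{theorem}

Condition (A) is necessary, since Eq.~(\ref{PFES}) is a supremum of planes. Most of the work goes into part (ii), which excludes a maximum on the boundary of the set of configurations, where Eqs.~(\ref{Wu}) would not apply.

\subsection{Finite gases}

Take a finite rooted tree in which the children of each vertex are ordered. Every vertex except the root $o$ is a species, with some kind and some energy. Put $N_o=G>0$ and
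\begin{equation}
 T_I=N_{{\rm parent}(I)}-\sum_{J\ \text{earlier sibling of}\ I}N_J . \label{tree}
\end{equation}
The FES parameters are $0$ or $\pm1$. The children of the root have $G_I=G$ and the other species have $G_I=0$. Let $Y_v$ be the sum of the $y_I$ along the path from the root to the vertex $v$, with $Y_o=0$.

\begin{lemma} \label{treelemma}
The gas (\ref{tree}) has the pressure $\Phi=G\ln\sum_ve^{Y_v}$. Its equilibrium state is unique, has $0<N_I<T_I$, and satisfies Eqs.~(\ref{Wu}) and $\Phi=-\sum_IG_I\ln(1-n_I)$.
\end{lemma}

\begin{pf}
Let $q_v$ be $N_v$ minus the sum of $N_J$ over the children of $v$. Configurations correspond one-to-one to numbers $q_v\ge0$ with $\sum_vq_v=G$. The entropies of the children $J$ of $v$ add up to $N_v\ln N_v-\sum_JN_J\ln N_J-q_v\ln q_v$. Summing over $v$, the expression in Eq.~(\ref{PFES}) becomes $\sum_vq_v[Y_v-\ln(q_v/G)]$. Its maximum is $\Phi$, attained only at $q_v\propto e^{Y_v}$. This is an interior point, so Eqs.~(\ref{Wu}) hold. The product of $1-n_I$ over the children of the root is $q_o/G=e^{-\Phi/G}$.
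\end{pf}

A \emph{forest} is a finite collection of independent tree gases, whose pressures add. Multiplying all its $G_I$ by $M\ge0$ multiplies its pressure and its equilibrium particle numbers by $M$.

We need to approximate by forests in $C^2$, with a bound valid on all of $X$. Let
\[
 w(x)=1+\beta+\sum_a(\nu_a)_+ ,
\]
so that $y_I\le w$ for every species. We write $\|\cdot\|_K$ for the $C^2$ norm on a set $K$.

\begin{lemma} \label{approx}
Let $F\ge0$ satisfy (A) and be $C^2$ on $U$. For any compact sets $K\subset U$ and $K'\subset X$ and any $\eta>0$, there is a forest whose pressure satisfies
\[
 \Phi\le F+\eta w\ \text{ on }X,\qquad |\Phi-F|\le\eta\ \text{ on }K',\qquad \|\Phi-F\|_K\le\eta .
\]
\end{lemma}

\begin{pf}
We begin with the first two bounds. By compactness, finitely many planes $A_j\le F$ have a maximum as close to $F$ on $K'$ as we wish. Increase their coefficients $\cN_{j,a}$ slightly, to positive rationals $p_{j,a}/Q$. This changes $A_j$ arbitrarily little on $K'$, and raises it on $X$ by at most an arbitrarily small multiple of $w$.

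Let $m$ be a large integer and $\delta=1/(mQ)$. For each $j$ take a word in which the kind $a$ occurs $p_{j,a}$ times, and attach to the root a chain of species which repeats this word $m$ times. Give them all the energy $E_j/\sum_a\cN_{j,a}$. Replace the last species of the chain by $\lceil e^{S_j/\delta}\rceil$ sibling copies. These leaves contribute between $e^{A_j/\delta}$ and $2e^{A_j/\delta}$ to $\sum_ve^{Y_v}$. The path to any other vertex of the chain consists of $i<m$ complete words and part of another, so
\[
 \delta Y_v\le (i/m)(A_j-S_j)+C\delta w\le (A_j)_++C\delta w ,
\]
with $C$ independent of $m$. There are at most $C/\delta$ such vertices. With $G=\delta$ we obtain on $X$, enlarging $C$ if necessary,
\[
 0\le\Phi-\max_j(A_j)_+\le C\delta w+\delta\ln(C/\delta).
\]
Since $F\ge0$, the first two bounds follow for large $m$.

For the third bound we average over the energies. The substitution $\epsilon_I\to\lambda\epsilon_I+\omega_{a(I)}$, with $\lambda\ge1$ and $\omega_a\ge0$, maps a tree gas to a tree gas and $\Phi(\beta,\nu)$ to $\Phi(\lambda\beta,\nu-\beta\omega)$. Let $\chi$ be a smooth probability density supported in $[1,1+\tau]\times[0,\tau]^r$, where $\tau\le1$, and define
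\[
 \cJ g(x)=\int\chi(\lambda,\omega)\,g(\lambda\beta,\nu-\beta\omega)\,d\lambda\,d\omega
 =\beta^{-r-1}\int\chi\Big(\frac{\beta'}\beta,\frac{\nu-\nu'}\beta\Big)g(x')\,dx' .
\]
Fix $\tau$ so small that $\cJ F-F$ is at most $\eta/3$ in modulus on $K'$ and in the norm $\|\cdot\|_K$. The second form of $\cJ$ shows that $\|\cJ g\|_{K\cup K'}\le C_\tau\sup_{K''}|g|$ for some compact $K''\subset X$.

The first part of the proof gives a tree with $|\Phi_0-F|\le\eta'$ on $K''$ and $\Phi_0\le F+\eta'w$ on $X$, where $\eta'=\min(\eta/2,\eta/3C_\tau)$. Because $\Phi_0$ is smooth, Riemann sums with total weight one converge to $\cJ\Phi_0$ in $\|\cdot\|_{K\cup K'}$. A sum within $\eta/3$ of $\cJ\Phi_0$ is the pressure of a forest and satisfies the last two bounds. It satisfies the first as well, because the map $x\mapsto(\lambda\beta,\nu-\beta\omega)$ does not increase $F$ and at most doubles $w$.
\end{pf}

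\begin{lemma} \label{pert}
For each compact $K\subset U$ there is a constant $C_K$ with the following property. If $\psi\in C^2(X)$ vanishes outside $K$ and $\ell\ge C_K\|\psi\|_K$, then $F=\ell P+\psi$ is nonnegative and satisfies (A).
\end{lemma}

\begin{pf}
The functions (\ref{SEN}) are nonnegative on $U$. The gradient of each is the Hessian of $P$ applied to a nonzero vector, so it does not vanish. Hence they have no zeros in $U$. On $K$ these functions, $P$ itself and the smallest eigenvalue of its Hessian are therefore bounded below by a positive constant. For large $C_K$ the corresponding quantities for $F$ are nonnegative on $K$. Outside $K$ we have $F=\ell P$. Thus $F$ is locally convex, hence convex, and its supporting affine functions are planes.
\end{pf}

\subsection{A series for the exact pressure}

Set $\epsilon_0=1+(r+1)\epsilon_*$, $y_0=\nu_1-\beta\epsilon_0$ and $\gamma_k=2^{-k}c/16$ for $k\ge1$. From $(\nu_a)_+\le\beta\epsilon_*+h(\nu_a-\beta\epsilon_*)$ and (B) we get $y_0+w\le\nu_1-\beta\epsilon_*+1+P/c$. Since $h'\le1$ and $h(t+1)\le e\,h(t)$, it follows that $h(y_0+w)\le(e+1)P/c$. Hence
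\begin{equation}
 \gamma_kh(y_0+w)\le 2^{-k}P/4\qquad\text{on }X. \label{tail}
\end{equation}

\begin{lemma} \label{series}
There are numbers $\ell_k\ge k/\gamma_k$ and forests with pressures $\Phi_k$ such that the functions
\begin{equation}
 t_k=\gamma_k\,h(y_0+\Phi_k-\ell_kP) \label{tk}
\end{equation}
have the following properties:

(a) $\sum_kt_k\le P$ on $X$, with equality on $U$;

(b) $\sum_k\ell_kt_k<\infty$ on $U$;

(c) for each $x\notin U$, $\Phi_k(x)\ge\ell_kP(x)-1$ for all large $k$.
\end{lemma}

\begin{pf}
Exhaust $U$ by compact sets $K_k\subset{\rm int}\,K_{k+1}$, and $X$ by increasing compact sets $K'_k$. Take smooth functions $0\le\zeta_k\le1$ with $\zeta_k=0$ on $K_k$ and $\zeta_k=1$ outside $K_{k+1}$. Let $t_k^0=\gamma_kh(y_0)$, $R_0=P$ and $R_k=R_{k-1}-t_k$. We construct the terms successively, so that
\begin{equation}
 R_k>0\ \text{ on }X,\qquad t_k\le2^{-k}P/4\ \text{ outside }K_{k+1}. \label{induct}
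\end{equation}
The second condition, for the first $k$ terms, implies $R_k\ge3P/4$ outside $K_{k+1}$.

\emph{The $k$th term.} Let $\theta\in(0,1/2]$ be a number which we fix at the end of this step. Define the target
\begin{equation}
 t_k^*=(1-\zeta_k^4)(1-\theta)R_{k-1}+\zeta_k^4\,t_k^0,\qquad
 \psi_k=h^{-1}(t_k^*/\gamma_k)-y_0 . \label{target}
\end{equation}
The function $\psi_k$ is $C^2$ and vanishes outside $K_{k+1}$. Put
\begin{equation}
 \ell_k=C_{K_{k+1}}\|\psi_k\|_{K_{k+1}}+k/\gamma_k . \label{ell}
\end{equation}
By Lemma~\ref{pert} we may apply Lemma~\ref{approx} to $F=\ell_kP+\psi_k$, with $K=K_{k+2}$, $K'=K'_k$ and some $\eta\le1$. This defines $\Phi_k$ and gives (c). Outside $K_{k+1}$ we have $\Phi_k-\ell_kP\le w$, so Eq.~(\ref{tail}) gives the second condition in (\ref{induct}). Also, $\|t_k-t_k^*\|_{K_{k+2}}\to0$ as $\eta\to0$.

\emph{The remainder.} In the rest of this step, $C$ denotes positive constants which may depend on $k$ and on the earlier terms, but not on $\theta$, on $\Phi_k$ or on any later choice. Consider the bounds
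\begin{equation}
 \theta/C\le g\le C,\qquad |\nabla g|\le C\theta^{-1/4}g,\qquad |\nabla\nabla g|\le C\theta^{-1/2}g
 \qquad\text{on }K_{k+2}. \label{tame}
\end{equation}
We claim that they hold for
\[
 R_k^*=R_{k-1}-t_k^*=\theta R_{k-1}+\zeta_k^4\big[(1-\theta)R_{k-1}-t_k^0\big].
\]
Where $\zeta_k>0$ we are outside $K_k$, so the bracket is at least $3P/8-P/8=P/4$. Hence $R_k^*\ge(\theta+\zeta_k^4)/C$ on $K_{k+2}$. The first derivatives of $R_k^*$ are bounded there by $C(\theta+\zeta_k^3)$, and the second by $C(\theta+\zeta_k^2)$. The claim follows from $\zeta^3\le\theta^{-1/4}(\theta+\zeta^4)$ and $\zeta^2\le\theta^{-1/2}(\theta+\zeta^4)$.

For the given $\theta$, choose $\eta$ so that $\|t_k-t_k^*\|_{K_{k+2}}\le\frac12\min_{K_{k+2}}R_k^*$. Then $R_k$ also satisfies (\ref{tame}). In particular it is positive on $K_{k+2}$, which completes (\ref{induct}). Moreover,
\begin{equation}
 R_k\le2\theta P\qquad\text{on }K_k . \label{small}
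\end{equation}

\emph{The choice of $\theta$.} Whatever value $\theta'\in(0,1/2]$ is used at the next step, $t^*_{k+1}$ satisfies (\ref{tame}). Indeed, on $K_{k+1}$ it agrees with $(1-\theta')R_k$ up to second derivatives. On $K_{k+2}\setminus K_{k+1}$ it is at least $\min(3P/8,t^0_{k+1})\ge1/C$, while its first and second derivatives are at most $C\theta^{-1/4}$ and $C\theta^{-1/2}$.

Now $h^{-1}(v)-\ln v=\ln[(e^v-1)/v]$ is smooth on $[0,\infty)$. Equations (\ref{target})--(\ref{tame}) therefore give $\ell_{k+1}\le C\theta^{-1/2}$. The next step will ensure $t_{k+1}<R_k$, so Eq.~(\ref{small}) gives
\[
 \ell_{k+1}t_{k+1}\le C\theta^{1/2}\qquad\text{on }K_k .
\]
We fix $\theta\le2^{-k}$ so that the right-hand side is at most $2^{-k}$. This ends the $k$th step.

Every point of $U$ lies in $K_k$ for all large $k$. Thus the last bound proves (b), and Eqs.~(\ref{induct}) and (\ref{small}) prove (a).
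\end{pf}

\subsection{The equivalent gas}

For each $k$ we introduce a \emph{host} species of kind 1 and energy $\epsilon_0$, and denote its particle number by $M_k$. Its \emph{guests} are the species of the $k$th forest, whose data we write as $G_I^{(k)}$ and $\alpha^{(k)}_{IJ}$. A host and its guests form a block. The numbers of states are
\begin{subequations} \label{gas}
\begin{eqnarray}
 T_k&=&\gamma_k\cV,\qquad \cV=1-\sum_j\ell_jM_j, \\
 T_I&=&G_I^{(k)}M_k-\sum_J\alpha_{IJ}^{(k)}N_J\qquad\text{for a guest $I$ of $k$}.
\end{eqnarray}
\end{subequations}
Each host removes a volume $\ell_k$ from the free volume $\cV$ and supplies states to its guests. The FES parameters are $\alpha_{kj}=\gamma_k\ell_j$ between hosts, $\alpha_{Ik}=-G_I^{(k)}$ between a guest and its host, and $\alpha^{(k)}_{IJ}$ between guests of the same host. All others vanish. The bare numbers of states are $\gamma_k$ for hosts and zero for guests. We now prove Theorem~\ref{thm1} for this gas.

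\paragraph{Upper bound.}
Take any $x$ and any configuration; then $\cV\ge0$. By Lemma~\ref{treelemma} the guests of $k$ contribute at most $M_k\Phi_k$ to the sum in Eq.~(\ref{PFES}). By (\ref{Young}) with $t=y_0+\Phi_k-\ell_kP$, the whole block contributes at most
\begin{equation}
 s(M_k,\gamma_k\cV)+M_k(y_0+\Phi_k)\le\cV t_k+\ell_kM_kP . \label{block}
\end{equation}
Summing over $k$ and using Lemma~\ref{series}(a), we get $P_{\rm FES}\le\cV P+(1-\cV)P=P$.

\paragraph{Regular points.}
Let $x\in U$. A configuration attains the value $P$ if and only if every inequality above is an equality. This means that the guests are in equilibrium with their host and that
\begin{equation}
 M_k=\gamma_k\cV n_k,\qquad n_k=h'(y_0+\Phi_k-\ell_kP).
\end{equation}
Since $h'\le h$, we have $\gamma_kn_k\le t_k$. By Lemma~\ref{series}(b), these conditions and the definition of $\cV$ have the unique solution
\begin{equation}
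 \cV=\Big(1+\sum_k\ell_k\gamma_kn_k\Big)^{-1}>0 .
\end{equation}
Thus $0<N_I<T_I$ for all species.

We must check that this solution has finite energy and particle number. Let $A_m$ be the plane whose coefficients $S_m$, $E_m$, $\cN_m$ are the totals over its first $m$ blocks. Emptying the other blocks gives a configuration with a larger $\cV$, and hence with entropy at least $S_m$. The upper bound then gives $A_m\le P$ on $X$. Equality in (\ref{block}) shows that $A_m(x)$ is nonnegative and tends to $P(x)$. At $x'=(\beta/2,\nu_1+1,\dots,\nu_r+1)$ we obtain
\[
 \beta E_m/2+\sum_a\cN_{m,a}=A_m(x')-A_m(x)\le P(x').
\]
So the totals are finite, the solution is a configuration, and $P_{\rm FES}(x)=P(x)$. The limit of $A_m$ supports $P$ at $x$. It is therefore the tangent plane, and its coefficients are those of Eq.~(\ref{SEN}).

Next, $-\sum_k\gamma_k\ln(1-n_k)=\sum_kt_k=P$, which is the stated formula for the pressure. For a guest, Eq.~(\ref{Wu}) is the equation of its forest. For a host $j$, Lemma~\ref{treelemma} gives
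\[
 \sum_I\alpha_{Ij}\ln(1-n_I)=-\ell_j\sum_kt_k+\Phi_j=\Phi_j-\ell_jP ,
\]
so Eq.~(\ref{Wu}) reduces to the formula for $n_j$. This proves (ii).

\paragraph{Other points.}
Let $x\notin U$. Populate only block $k$, with $M_k=T_k=\gamma_k/(1+\gamma_k\ell_k)$ and the guests in equilibrium. By Lemma~\ref{series}(c), for large $k$,
\[
 P_{\rm FES}\ge M_k(y_0+\Phi_k)\ge M_k(y_0-1)+\ell_kM_kP .
\]
As $k\to\infty$ we have $M_k\to0$ and $\ell_kM_k\to1$. This proves (i) and completes the proof of Theorem~\ref{thm1}.

When the kinds are cells of space, the additional potential enters only as $\epsilon_I\to\epsilon_I+V_{a(I)}$. The same FES parameters then give, at every regular point, the exact number of particles in each cell, for all values of the $V_a$.

\section{Bounded FES parameters in the dilute phase} \label{dilute}

The parameters of the gas (\ref{gas}) are unbounded, and its energies are unrelated to the free-particle spectrum. We now ask when a more conventional description exists. We take $r=1$ and $z=e^\nu$, and we let the statistics act only between species of equal energy, as in Refs.~\cite{IMO,IM}.

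A \emph{shell} is an ideal FES gas whose species all have the same energy $\epsilon$, with $G_I>0$ and $\sum_IG_I=1$. Its pressure is a function $\varphi(u)$ of $u=ze^{-\beta\epsilon}$. It has the \emph{bound} $D\ge1$ if
\begin{equation}
 \sum_I|\alpha_{IJ}|\le D\ \text{ for all }J,\qquad \sum_J|\alpha_{IJ}|G_J\le DG_I\ \text{ for all }I. \label{bound}
\end{equation}
The first condition says that one particle changes at most $D$ states in total.

\begin{lemma} \label{shell}
(i) A shell with bound $D$ has, for $u\le1/(10D)$, the pressure $\varphi=u+\sum_{n\ge2}f_nu^n$, with $|f_n|\le(100D)^{n-1}$. It is attained at a solution of Eqs.~(\ref{Wu}) with $0<N_I<T_I$.

(ii) There is an absolute constant $C_0$ such that any real numbers $f_n$, $n\ge2$, with $|f_n|\le B^{n-1}$ and $B\ge1$, are the coefficients of a shell with bound $C_0B$.
\end{lemma}

\begin{pf}
(i) In terms of $L_I=-\ln(1-n_I)$, Eqs.~(\ref{Wu}) read
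\begin{equation}
 L_J=\ln\big(1+ue^{X_J}\big),\qquad X_J=-\sum_I\alpha_{IJ}L_I . \label{fixed}
\end{equation}
For complex $|u|\le1/(10D)$ and $\sup_I|L_I|\le1/D$ we have $|ue^{X_J}|<0.28/D$. The right-hand side therefore maps this ball into itself with Lipschitz constant below $0.4$, and the fixed point is analytic in $u$.

For real $u>0$ we have $0<n_J<0.28/D$. By the second condition in (\ref{bound}), iteration of $T_I=G_I-\sum_J\alpha_{IJ}n_JT_J$ converges to a solution with $|T_I-G_I|\le0.4\,G_I$. For any configuration, summing (\ref{Young}) with $t=\ln u+X_J$ over $J$ bounds the sum in Eq.~(\ref{PFES}) by $\sum_IG_IL_I$. The double sums cancel, and they converge absolutely by the first condition in (\ref{bound}). Our solution attains this bound. Thus $\varphi=\sum_IG_IL_I$, and Cauchy's estimate gives $|f_n|\le(10D)^n/D$, which implies the stated bound.

(ii) Let $\kappa$ be a small absolute constant, $\varrho=\kappa/(96B)$ and $\xi=u/(1+u)$. For power series in $\xi$ we use the submultiplicative norm $\|\sum_ng_n\xi^n\|=\sum_n|g_n|\varrho^n$. Below, $C$ and the constants in $O(\cdot)$ are absolute.

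For each $n\ge2$ and each sign, define a chain of $n$ species by $G_1=1$, $G_j=\kappa^{n-j}$ for $j\ge2$, and
\begin{equation}
 X_1=0,\qquad X_2=\pm\frac{\kappa\,2^{2-n}}{\varrho}L_1,\qquad X_{j+1}=\frac2\varrho(L_j-L_1)\quad(2\le j<n). \label{chain}
\end{equation}
The matrix $\alpha$ is read off from Eq.~(\ref{fixed}). It satisfies (\ref{bound}) with $D=4/(\kappa\varrho)=384B/\kappa^2$, and the chain has at most three states in total. For $\|X_j\|\le1$,
\[
 L_j-L_1=\ln\big[1+\xi(e^{X_j}-1)\big]=\xi X_j+O(\varrho\|X_j\|^2).
\]
Write $X_j=\pm\kappa2^{j-n}[(\xi/\varrho)^{j-1}+e_j]$. Since $L_1=-\ln(1-\xi)$, we have $\|e_2\|\le\varrho$, and Eq.~(\ref{chain}) gives
\[
 \|e_{j+1}\|\le\|e_j\|+C\kappa2^{j-n}(1+\|e_j\|)^2 .
\]
By induction, $\|e_j\|=O(\kappa)$ uniformly in $j$ and $n$. Hence $L_j-L_1=\pm\kappa\varrho\,2^{j-n}[(\xi/\varrho)^j+O(\kappa)]$. The pressure of the chain therefore exceeds that of free fermions with the same number of states by
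\begin{equation}
 \sum_{j\ge2}G_j(L_j-L_1)=\pm\kappa\varrho\big[(\xi/\varrho)^n+O(\kappa)\big]. \label{excess}
\end{equation}
We fix $\kappa$ so that the error in the bracket has norm at most $1/2$. This error has no constant or linear term.

We have to produce the excess $g=\varphi-\ln(1+u)=\sum_{n\ge2}g_n\xi^n$. From $\|u\|\le2\varrho$ we get
\[
 \|g\|\le\sum_{n\ge2}2B^{n-1}(2\varrho)^n\le16B\varrho^2=\kappa\varrho/6 .
\]
For each $g_n\ne0$ take the chain with the sign of $g_n$, and multiply its $G_j$ by $|g_n|\varrho^n/(\kappa\varrho)$. These factors add up to $\|g\|/(\kappa\varrho)$. By Eq.~(\ref{excess}) the chains produce $g$ up to a remainder of the same form, with norm at most $\|g\|/2$. We repeat the procedure on the remainder, and so on. The resulting series converges to $g$ and uses at most $3\times2\|g\|/(\kappa\varrho)\le1$ states. Any states left over go to a free Fermi species.

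The system (\ref{chain}) is triangular, so its solution is the fixed point of part (i). The shell thus has the pressure $\varphi$ for $u\le1/(10D)$.
\end{pf}

Let $\sigma(\epsilon)$ be a density of states on $(0,\infty)$ with a finite Laplace transform for all $\beta>0$. A \emph{shell gas} consists of independent shells, one at each energy, with weights $\sigma(\epsilon)d\epsilon$ and with bounds $D(\epsilon)$ majorized by a polynomial. Its pressure is $\int\sigma(\epsilon)\varphi_\epsilon(ze^{-\beta\epsilon})\,d\epsilon$, where $\varphi_\epsilon$ is assumed measurable in $\epsilon$.

\begin{theorem} \label{thm2}
Let $P=\sum_{n\ge1}b_n(\beta)z^n$ converge near $z=0$ for each $\beta>0$. There is a shell gas with pressure $P$ for all $\beta$ and all $z\le z_0(\beta)$, with $z_0>0$, if and only if
\begin{equation}
 b_n(\beta)=\int_0^\infty\sigma(\epsilon)f_n(\epsilon)e^{-n\beta\epsilon}d\epsilon,\qquad f_1=1,\qquad|f_n(\epsilon)|\le B(\epsilon)^{n-1}, \label{crit}
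\end{equation}
for some real functions $f_n$ and some polynomial $B\ge1$.
\end{theorem}

\begin{pf}
Apply Lemma~\ref{shell} at each energy, part (i) for necessity and part (ii) for sufficiency. For a polynomial $D$, the number $\inf_\epsilon e^{\beta\epsilon}/[200D(\epsilon)]$ is positive. For smaller $z$ the series for $\varphi_\epsilon$ is dominated by $2ze^{-\beta\epsilon}$ and may be integrated term by term.
\end{pf}

The equation for $b_1$ identifies $\sigma$ with the true one-particle density of states. The theorem shows that mutual statistics imposes no algebraic relation among the higher cluster coefficients.

\section{Analytical examples} \label{examples}

We use units in which $2\pi\hbar^2/m=1$, $m$ being the particle mass. For spinless particles, $b_1=\beta^{-d/2}$ and $\sigma=\epsilon^{d/2-1}/\Gamma(d/2)$. We shall need the inequality
\begin{equation}
 n^a/\Gamma(a)\le a\,e^n\qquad(a>0), \label{gamma}
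\end{equation}
which follows from $\Gamma(a+1)\ge\int_n^\infty t^ae^{-t}dt\ge n^ae^{-n}$.

\paragraph{Scale-invariant quantum gases.}
If $b_n=c_n\beta^{-d/2}$, as for the unitary Fermi gas, then $f_n=n^{d/2}c_n/c_1$ does not depend on $\epsilon$. The bound in (\ref{crit}) holds precisely when the fugacity series has a nonzero radius of convergence. In that case a single matrix $\alpha$, the same at all energies, reproduces every virial coefficient. This is an exact multispecies counterpart, in the dilute phase, of the ansatz of Ref.~\cite{BMS}. We do not address the convergence itself.

\paragraph{Classical hard spheres.}
Let $v$ be any pair potential with values in $[0,\infty]$ which vanishes outside a ball of volume $V_0$. Then $b_n$ is $\beta^{-nd/2}/n!$ times the integral, over $n-1$ positions, of the sum over connected graphs of $\prod(e^{-\beta v_{ij}}-1)$. Penrose's identity \cite{Penrose} rewrites this as a sum over the $n^{n-2}$ labeled trees. Each tree has a factor $e^{-\beta v_{ij}}-1$ on each of its edges, and a factor $e^{-\beta v_{ij}}$ on each of certain other pairs which are determined by the tree alone.

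Expanding the edge factors gives $2^{n-1}$ terms $\pm e^{-\beta W}$ with $W\in[0,\infty]$. Only positions with all edges inside the range contribute. Hence $\beta^{nd/2}b_n$ is the Laplace transform of a signed measure on $[0,\infty)$, of total variation at most
\[
 n^{n-2}(2V_0)^{n-1}/n!\le(2eV_0)^{n-1}.
\]
For $n\ge2$ and $a=nd/2\ge1$, the factor $\beta^{-a}$ is the transform of the nondecreasing function $E^{a-1}/\Gamma(a)$. So $b_n$ is the transform of a function bounded by $(2eV_0)^{n-1}E^{a-1}/\Gamma(a)$. Putting $E=n\epsilon$ and using Eq.~(\ref{gamma}), we find
\[
 |f_n(\epsilon)|\le\tfrac12nd\,\Gamma(d/2)\,e^n\big(2eV_0\epsilon^{d/2}\big)^{n-1}.
\]
Condition (\ref{crit}) holds. The dilute hard-sphere fluid is therefore exactly a shell gas in every dimension.

\paragraph{Classical inverse power potentials.}
For $v=|{\bf r}|^{-k}$ with $k>d$, scaling gives
\[
 b_n=c_n\beta^{-a_n},\qquad a_n=\frac d2+(n-1)\,d\,\Big(\frac12-\frac1k\Big).
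\]
Here $c_2<0$, and Penrose's identity gives $|c_n|\le C^{n-1}$. If $k\ge2$, then $f_n=c_n\Gamma(d/2)\,n^{a_n}\epsilon^{a_n-d/2}/\Gamma(a_n)$, and (\ref{crit}) follows from Eq.~(\ref{gamma}). This covers all cases with $d\ge2$.

On the other hand, (\ref{crit}) implies that $b_2/b_1$ stays bounded as $\beta\to\infty$. For $d=1$ and $1<k<2$ this ratio grows like $\beta^{1/k-1/2}$. On the line, a shell gas thus exists if and only if $k\ge2$. The threshold is the inverse square potential of the Calogero-Sutherland model.

\paragraph{The one-dimensional Thomas-Fermi gas.}
Let a homogeneous gas of density $\cN$ have the interaction energy density $v_0\cN^2/2$, with $v_0>0$. In the dilute phase $P=P_0(\beta,\nu-\beta v_0\cN)+\beta v_0\cN^2/2$, where $P_0$ is the free pressure. For $d=1$ this gives
\[
 b_2=\mp2^{-3/2}\beta^{-1/2}-v_0/2 ,
\]
with the upper sign for fermions. The ratio $b_2/b_1$ is unbounded, so no shell gas describes this model. Theorem~\ref{thm1} does apply. Property (A) is the TF variational principle, and (B) follows by restricting it to a uniform filling of a bounded momentum interval.

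\section{Conclusions} \label{concl}

We have shown that the thermodynamic equivalence between interacting particles and ideal FES gases does not rest on the mean-field approximation. Under conditions (A) and (B), the exact pressure of a quantum system in any dimension is that of one ideal gas with constant parameters. At every regular point the usual population equations give the exact entropy, energy and densities. In the dilute phase, Eq.~(\ref{crit}) decides whether the gas can be chosen with the free-particle spectrum and bounded statistics at each energy.

The scope of these results should be kept in mind. The gases are constructed from the pressure, so they do not provide a way of computing it. They are not unique, they have infinitely many species, and their FES parameters take both signs. The equivalence concerns thermodynamic quantities, and we make no claim about the excitation spectrum or the dynamics. At singular points we have proved equality of the pressures, but not the existence of a maximizing configuration.

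One consequence concerns the interpretation of data. An equation of state satisfying (A) and (B) can never rule out ideal mutual exclusion statistics as such. Thermodynamic tests like those of Refs.~\cite{Zhang,Wei} draw their force from the additional restrictions they place on the species and on the matrix $\alpha$.

\end{document}
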